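\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the number of edges in a hypergraph clique\\ with chromatic number 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How many edges can a uniform hypergraph have, if any two of its edges meet and it has no proper coloring in two colors? This question was
raised by P. Erd\H{o}s and L. Lov\'asz in \cite{EL}. We first fix the terminology and then describe what is known and what is new.

All hypergraphs $H=(V,E)$ below are finite and have no repeated edges. A hypergraph is {\it $n$-uniform} if all its edges have $n$ vertices,
and it is a {\it clique} if no two of its edges are disjoint. Its {\it chromatic number} $\chi(H)$ is the least number of colors in a coloring
of $V$ without monochromatic edges. Its {\it covering number} $\tau(H)$ is the least size of a set that meets all the edges.

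For $n\ge 2$, an $n$-uniform clique has $\chi(H)\le 3$: use two colors on one edge and a third color everywhere else. Put
$$
M(n)=\max\{|E|:~ H=(V,E) \text{ is an $n$-uniform clique with } \chi(H)=3\},
$$
$$
r(n)=\max\{|E|:~ H=(V,E) \text{ is an $n$-uniform clique with } \tau(H)=n\}.
$$
The second quantity comes from \cite{Lov}. If a set of fewer than $n$ vertices meets all the edges, then this set and its complement form a
proper 2-coloring. Hence $M(n)\le r(n)$.

\vskip+0.2cm

\noindent{\bf Theorem 1 (P. Erd\H{o}s, L. Lov\'asz, \cite{EL}).} {\it For $n\ge 2$,
$$
\lfloor (\mathrm{e}-1)\, n!\rfloor \le M(n)\le r(n)\le n^n .
$$}

The upper bound has been lowered several times. Zs. Tuza \cite{Tu} proved that $r(n)\le (1-1/\mathrm{e}+o(1))n^n$, and
D. Cherkashin \cite{Ch} proved that $M(n)=O\left(n^{n-1/2}\ln n\right)$. Then A. Arman and T. Retter \cite{AR} obtained $r(n)\le(1+o(1))n^{n-1}$,
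and P. Frankl \cite{Fr} obtained $r(n)\le n^n\exp(-cn^{1/4})$ with a constant $c>0$. The best upper bound so far, for both quantities, is the following.

\vskip+0.2cm

\noindent{\bf Theorem 2 (D. Zakharov, \cite{Za}).} {\it For every $\varepsilon>0$ and all $n\ge n_0(\varepsilon)$,
$$
r(n)\le n^n\exp\left(-n^{1/2-\varepsilon}\right).
$$}

In the other direction, P. Frankl, K. Ota, and N. Tokushige \cite{FOT} showed that $r(n)\ge (n/2)^{n-1}$. They conjectured that
$r(n)\le(\alpha n)^n$ for some constant $\alpha<1$ and all large $n$. This conjecture was recently refuted.

\vskip+0.2cm

\noindent{\bf Theorem 3 (P. Frankl, J. Wang, Y. Yang, Y. Zhang, \cite{FWYZ}).} {\it If $\ln n\ge 32$, then
$$
r(n)\ge n^n\exp\left(-50\sqrt{n\ln n}\right).
$$}

The constructions of \cite{FOT} and \cite{FWYZ} control the covering number only, so they give no bound on $M(n)$. As far as we know, nothing
exponentially larger than $n!$ was known as a lower bound for $M(n)$, and an estimate $M(n)\le(\alpha n)^n$ with $\alpha<1$ remained possible.

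We prove two theorems. The first one removes the $\varepsilon$ from Theorem 2.

\vskip+0.2cm

\noindent{\bf Theorem 4.} {\it For every $n\ge 2$,
$$
M(n)\le r(n)\le \frac32\, n^n\exp\left(-\frac{\sqrt n}{10}\right).
$$}

The second one shows that no exponential improvement of the upper bound exists, even for chromatic number 3.

\vskip+0.2cm

\noindent{\bf Theorem 5.} {\it There is a constant $C>0$ such that, for all sufficiently large $n$,
$$
M(n)\ge n^n\exp\left(-Cn^{6/7}\ln^2 n\right).
$$
In particular, $M(n)^{1/n}/n\to 1$ as $n\to\infty$.}

\vskip+0.2cm

Thus the problem of Erd\H{o}s and Lov\'asz is settled on the exponential scale. We do not determine the next term. By Theorems 3 and 4, the order of
$\ln(n^n/r(n))$ is between $\sqrt n$ and $\sqrt{n\ln n}$. By Theorems 4 and 5, the order of $\ln(n^n/M(n))$ is between $\sqrt n$ and
$n^{6/7}\ln^2 n$.

Theorem 4 is proved in Section 1 and Theorem 5 in Section 2. Neither proof relies on the results quoted above.

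\section{Proof of Theorem 4}

Fix an $n$-uniform clique $H=(V,E)$ with $\tau(H)=n$. For $W\subseteq V$, let $E(W)$ be the set of edges containing $W$, and put
$$
\varphi(W)=\frac{|E(W)|}{n^{\,n-|W|}}.
$$
Then $\varphi(\emptyset)=|E|/n^n$, and $\varphi(W)\le 1$ when $|W|=n$. The argument of \cite{EL} enlarges $W$ one vertex at a time without decreasing
$\varphi$, taking the new vertex from an edge disjoint from $W$. Overlaps between the edges used in this process can make $\varphi$ grow.
This was exploited for two edges in \cite{Ch}, and for larger families of bounded degree in \cite{Fr} and \cite{Za}. Our new ingredient is a
weight on the edges, which lets us profit from overlaps of any size.

Let $W\subseteq V$. A {\it chain of length $i$} over $W$ consists of edges $f_1,\dots,f_i$ and vertices $v_1\in f_1,\dots,v_i\in f_i$ such that
$f_j\cap W_{j-1}=\emptyset$ for every $j$, where $W_j=W\cup\{v_1,\dots,v_j\}$. For such a chain put
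$$
o_i=|f_i\cap(f_1\cup\dots\cup f_{i-1})|,\qquad
\omega_i(e)=\prod_{j=1}^{i}\frac1{|e\cap f_j|},\qquad
S_i=\sum_{e\in E(W_i)}\omega_i(e).
$$
Since $H$ is a clique, $0<\omega_i(e)\le1$ for every $e\in E$. So $S_i\le|E(W_i)|$, and $S_0=|E(W)|$.

\vskip+0.2cm

\noindent{\bf Proposition 1.} {\it Consider a chain of length $i-1$ with $S_{i-1}>0$, and let $f_i$ be an edge disjoint from $W_{i-1}$. Then one can choose
$v_i\in f_i$ so that at least one of the following inequalities holds:
$$
|E(W_i)|\ge\frac{4}{3n}\,S_{i-1},
\eqno{(1)}
$$
$$
S_i\ge\frac1n\exp\left(\frac{o_i}{3n}\right)S_{i-1}.
\eqno{(2)}
$$}

\paragraph{Proof.} For $v\in f_i$, let $S(v)$ be the sum of $\omega_i(e)$ over $e\in E(W_{i-1}\cup\{v\})$. This is the value of $S_i$ for the choice $v_i=v$.
We have
$$
\sum_{v\in f_i}S(v)=\sum_{e\in E(W_{i-1})}|e\cap f_i|\,\omega_i(e)=S_{i-1}.
$$
Call a vertex $v\in f_i$ {\it old} if $v\in f_j$ for some $j<i$. Such a vertex differs from $v_j$, because $f_i\cap W_{i-1}=\emptyset$. Hence every
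$e\in E(W_{i-1}\cup\{v\})$ has at least two vertices in $f_j$, and $\omega_i(e)\le\frac12$. Therefore
$$
|E(W_{i-1}\cup\{v\})|\ge 2S(v)\quad\text{for every old } v.
$$
If $S(v)\ge\frac{2}{3n}S_{i-1}$ for some old $v$, then $v_i=v$ gives (1).

Otherwise put $z=o_i/n$. The sum of $S(v)$ over the vertices of $f_i$ that are not old is at least $\left(1-\frac{2z}{3}\right)S_{i-1}>0$. There are
$n(1-z)$ such vertices, so $z<1$ and one of them satisfies
$$
S(v)\ge\frac1n\cdot\frac{1-2z/3}{1-z}\,S_{i-1}.
$$
Since $\ln\frac{1-2z/3}{1-z}=\int_{2z/3}^{z}\frac{dy}{1-y}\ge\frac z3$, this vertex gives (2). Proposition 1 is proved.

\vskip+0.2cm

\noindent{\bf Proposition 2.} {\it Let $|W|<n$ and $E(W)\ne\emptyset$. Then there is a set $W'\supsetneq W$ such that $|W'|\le n$,
$|W'|\le|W|+\sqrt{2n}+1$, and
$$
\varphi(W')\ge\varphi(W)\exp\left(\frac27\cdot\frac{n-|W'|}{n}\right).
$$}

\paragraph{Proof.} We build a chain over $W$ step by step. Write $\Delta_i=o_1+\dots+o_i$ and $\Delta_0=0$. Step $i$ is made if (2) held at all the
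previous steps and
$$
|W_{i-1}|+\Delta_{i-1}<n.
\eqno{(3)}
$$
In particular, the first step is made.

At step $i$, let $Y$ be the set of vertices that lie in at least two of the edges $f_1,\dots,f_{i-1}$. Then $|Y|\le\Delta_{i-1}$. By (3) and $\tau(H)=n$, there is an
edge $f_i$ disjoint from $W_{i-1}\cup Y$. It meets each of $f_1,\dots,f_{i-1}$, and none of its vertices lies in two of them. Hence
$$
o_i\ge i-1.
\eqno{(4)}
$$
We choose $v_i$ by Proposition 1.

Let $i$ be the last step, and put $W'=W_i$. By (3), $|W'|\le n$. By (3) and (4),
$$
\binom i2=(i-1)+\binom{i-1}{2}\le|W_{i-1}|+\Delta_{i-1}<n,
$$
so $i\le\sqrt{2n}+1$.

If (2) fails at step $i$, then (1) holds. Since $S_{i-1}\ge n^{-(i-1)}S_0$, we get $\varphi(W')\ge\frac43\varphi(W)$. This is enough,
because $\ln\frac43>\frac27$.

If (2) holds at step $i$, then the procedure has stopped because $\Delta_i\ge n-|W'|$. Multiplying the inequalities (2), we get
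$$
|E(W')|\ge S_i\ge n^{-i}\exp\left(\frac{n-|W'|}{3n}\right)|E(W)|.
$$
This is enough too, because $\frac13>\frac27$. Proposition 2 is proved.

\paragraph{Completion of the proof of Theorem 4.} Put $\sigma=\sqrt{2n}+1$. Starting from $U_0=\emptyset$ and applying Proposition 2 repeatedly, we obtain sets
$U_0\subset U_1\subset\dots\subset U_q$ with $|U_q|=n$, $|U_j|\le j\sigma$, and
$$
1\ge\varphi(U_q)\ge\frac{|E|}{n^n}\exp\left(\frac{2}{7n}\sum_{j=1}^{q}(n-|U_j|)\right).
$$
As $q\sigma\ge n$, we have
$$
\sum_{j=1}^{q}(n-|U_j|)\ge\sum_{j\ge1}\max\{0,\,n-j\sigma\}\ge\int_0^{n/\sigma}(n-y\sigma)\,dy-n=\frac{n^2}{2\sigma}-n.
$$
Moreover, $n/\sigma\ge\sqrt{n/2}-\frac12$. Consequently,
$$
\ln\frac{n^n}{|E|}\ge\frac{n}{7\sigma}-\frac27\ge\frac{\sqrt n}{7\sqrt2}-\frac{5}{14}.
$$
Since $7\sqrt2<10$ and $\exp\left(\frac5{14}\right)<\frac32$, Theorem 4 follows.

\section{Proof of Theorem 5}

The outline of the construction goes back to \cite{EL} and \cite{FOT}, and it is closest to \cite{FWYZ}. There are almost $n$ disjoint blocks of size almost $n$.
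Each ``basic'' edge contains one block, and the numerous other edges take one vertex from every block. As in \cite{FWYZ}, two basic edges with different blocks meet
in one of two ways. Either both keep a majority of some shared auxiliary objects, or one of them has a vertex in the block of the other. Also as in \cite{FWYZ}, an expansion
property (here Proposition 3) ensures that the second way is rarely needed.

The new difficulty is that every 2-coloring must produce a monochromatic edge. For this, {\it every} set meeting all the basic edges must contain such a set of one
prescribed size. This is Proposition 6, and the details below are arranged to make it true.

Throughout the section $n$ is sufficiently large. Put
$$
a=\lfloor n^{1/7}\rfloor,\qquad m=a^3,\qquad \kappa=\lceil\ln a\rceil,\qquad L=2\kappa-1,\qquad N=L\binom m2,
$$
$$
c=\left\lfloor\frac{n-N}{a^4+La^3+a}\right\rfloor,\qquad w=ac,\qquad k=mw,
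$$
$$
b=n-N-w+1-cL(m-1),\qquad h=n-N-k.
$$
Then $N=O(n^{6/7}\ln n)$ and $c=(1+o(1))n^{3/7}$. The definition of $c$ gives $n-N\ge k+cLm+w$ and $n-N-k\le cLm+w+O(a^4)$. So
$$
b>k,\qquad h\ge1,\qquad n-k=O\left(n^{6/7}\ln n\right).
\eqno{(5)}
$$

The numbers $1,\dots,m$ will be called {\it groups}. We shall use $L$ partitions of the set of groups, each into $a$ classes of size $a^2$. The classes are called
{\it bundles}. Bundles from different partitions are regarded as different, so there are $La$ of them.

\vskip+0.2cm

\noindent{\bf Proposition 3.} {\it The partitions can be chosen so that, for every collection $D$ of at most $a$ bundles, fewer than $a$ groups belong to $\kappa$ or more
bundles of $D$.}

\paragraph{Proof.} It suffices to consider $|D|=a$. Take independent uniformly random partitions with numbered classes. Fix $D$, and let $d_\ell$ be the number of its bundles in
the $\ell$-th partition. The union $B_\ell$ of these bundles is a uniformly random set of groups of density $d_\ell/a$. So it contains $t$ prescribed groups with probability at most
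$(d_\ell/a)^t$.

Fix also distinct groups $g_1,\dots,g_a$ and $\kappa$-element sets $J_1,\dots,J_a\subseteq\{1,\dots,L\}$. The probability that $g_x\in B_\ell$ for all $x$ and all $\ell\in J_x$ is at most
$$
\prod_{x=1}^{a}\prod_{\ell\in J_x}\frac{d_\ell}{a}\le\kappa^{-\kappa a}.
$$
Here we used $\sum_\ell d_\ell=a$ and the inequality of arithmetic and geometric means. There are at most $(La)^a m^a 4^{\kappa a}$ ways to fix $D$, the groups $g_x$, and the sets $J_x$.
Thus the assertion fails with probability at most $\left(La^4(4/\kappa)^{\kappa}\right)^a$. For large $a$ we have $(4/\kappa)^\kappa\le a^{-5}$ and $L<a$, so this probability is less than 1.
Proposition 3 is proved.

\vskip+0.2cm

Fix such partitions. Let $g$ be a group and $D$ a collection of fewer than $a$ bundles. Denote by $A_g(D)$ the set of groups $g'\ne g$ that belong to at least $\kappa$ bundles of $D$, and put
$$
p_g(D)=c\sum_{u\in D}|u\setminus\{g\}|-w\,|A_g(D)|.
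$$

\noindent{\bf Proposition 4.} {\it If $D\subseteq D'$ and $|D'|<a$, then $0\le p_g(D)\le p_g(D')\le ca^3$.}

\paragraph{Proof.} The last inequality is clear, and $p_g(\emptyset)=0$. If $D\ne D'$, then Proposition 3 gives
$$
p_g(D')-p_g(D)\ge c(a^2-1)-w(a-1)=c(a-1)>0.
$$
Proposition 4 is proved.

\vskip+0.2cm

Now we describe a set $V_0$ of vertices. It is the disjoint union of the following parts.

\begin{enumerate}

\item {\it Blocks.} For every group $g$ there are $w$ blocks $K_{g,1},\dots,K_{g,w}$, each of size $b$. Inside $K_{g,i}$ we mark pairwise disjoint subsets: a set $R_{g,i}$ of size $w$ and,
for each group $g'\ne g$, a set $P_{g,i}^{g'}$ of size $w-\kappa c>0$. There is room for them, since $b>k=mw$.

\item {\it Grids.} For every unordered pair of distinct groups $g,g'$ and every $\ell\in\{1,\dots,L\}$ there is a square array $\Gamma_\ell(g,g')$ with $c+1$ rows and $c+1$ columns. So there are $N$ grids.

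\item {\it Reserves.} Every group has $ca^3$ numbered {\it reserve rows}. Each of them is an ordered set of $w$ vertices.

\item A set $Z$ of $2h-1$ vertices.

\end{enumerate}

Let $g<g'$. A {\it $g$-link} in $\Gamma_\ell(g,g')$ is a row of this grid. A {\it $g'$-link} in it is a set consisting of one vertex from each row. The following three facts are immediate,
and they hold also with $g$ and $g'$ interchanged.

\begin{itemize}
\item Every link has $c+1$ vertices.
\item A $g$-link and a $g'$-link in the same grid have exactly one common vertex.
\item If the grid is colored red and blue and has no red $g$-link, then it has a blue $g'$-link.
\end{itemize}

Let $u$ be a bundle of the $\ell$-th partition. The {\it $g$-grids of $u$} are the grids $\Gamma_\ell(g,g')$ with $g'\in u\setminus\{g\}$. For fixed $g$, each of the $L(m-1)$ grids involving $g$
is a $g$-grid of exactly one bundle.

For $g\ne g'$, a {\it pointer from $g$ to $g'$} is a set of $w$ vertices of one of two kinds. It consists either of one vertex from each of $R_{g',1},\dots,R_{g',w}$, or of one vertex from each of
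$P_{g',1}^{g},\dots,P_{g',w}^{g}$. In both cases it meets every block of $g'$.

Take a group $g$, an index $i\in\{1,\dots,w\}$, and a collection $D$ of fewer than $a$ bundles. A {\it basic set of type $(g,i,D)$} is any set that is the union of

\begin{itemize}

\item[{\bf a)}] the block $K_{g,i}$ and one vertex from each $R_{g,j}$ with $j\ne i$;

\item[{\bf b)}] one $g$-link in each $g$-grid of each bundle $u\notin D$;

\item[{\bf c)}] one pointer from $g$ to each $g'\in A_g(D)$;

\item[{\bf d)}] for each $x=1,\dots,p_g(D)$, one of the first $w-c|D|$ vertices of the $x$-th reserve row of $g$.

\end{itemize}

Part d) makes sense by Proposition 4 and because $w-c|D|\ge c$. Finally, for $X\subseteq V_0$ put
$$
\|X\|=|X|-(\text{the number of grids that meet }X).
$$

\noindent{\bf Proposition 5.} {\it Every basic set $F$ has $\|F\|=n-N$. Any two basic sets intersect.}

\paragraph{Proof.} Let $F$ have type $(g,i,D)$. Its four parts are disjoint, and their contributions to $\|F\|$ are
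$$
b+w-1,\qquad c\Big(L(m-1)-\sum_{u\in D}|u\setminus\{g\}|\Big),\qquad w|A_g(D)|,\qquad p_g(D).
$$
The sum is $b+w-1+cL(m-1)=n-N$.

Let $F'$ have type $(g',i',D')$. If $g=g'$, then part a) of $F$ meets $K_{g,i'}\subseteq F'$. So let $g\ne g'$. If $g'\in A_g(D)$, then part c) of $F$ meets $K_{g',i'}\subseteq F'$. The case
$g\in A_{g'}(D')$ is symmetric.

In the remaining case, $F$ contains a $g$-link in at least $L-(\kappa-1)=\kappa$ of the $L$ grids $\Gamma_\ell(g,g')$, and $F'$ contains a $g'$-link in at least $\kappa$ of them. Since $2\kappa>L$, some grid
contains both links, and these links intersect. Proposition 5 is proved.

\vskip+0.2cm

\noindent{\bf Proposition 6.} {\it Let $V_0$ be colored red and blue so that no basic set is red. Then there is a blue set $T\subseteq V_0\setminus Z$ which meets every basic set and has $\|T\|=k$.}

\paragraph{Proof.} For each group $g$ we define a blue set $T_g$, and we put $T=\bigcup_g T_g$. We use the first of the following five cases that applies to $g$. In each case we check that $T$ meets
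an arbitrary basic set $F$ of type $(g,i',D')$.

\vskip+0.2cm

{\it Case 1: some $R_{g,i}$ is blue.} Let $T_g$ be one such set. It meets part a) of $F$.

\vskip+0.2cm

{\it Case 2: every block of $g$ has a blue vertex.} Let $T_g$ consist of one blue vertex from each block of $g$. It meets $K_{g,i'}\subseteq F$.

\vskip+0.2cm

If neither case applies, then some block $K_{g,i}$ is red and every $R_{g,j}$ has a red vertex. So part a) can be chosen red for this $i$. Let $D$ be the collection of those bundles that have a $g$-grid
without a red $g$-link. For every $u\in D$ fix such a grid $\Gamma_\ell(g,g'')$ and a blue $g''$-link $Y_u$ in it. The links $Y_u$ lie in different grids. By part b) of the definition of $F$,
$$
\text{if } u\in D \text{ and } F\cap Y_u=\emptyset, \text{ then } u\in D'.
\eqno{(6)}
$$

{\it Case 3: $|D|\ge a$.} Let $T_g$ be the union of $a$ of the links $Y_u$. It meets $F$ by (6), since $|D'|<a$.

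\vskip+0.2cm

{\it Case 4: there is $g'\in A_g(D)$ with no red pointer from $g$ to $g'$.} Then some $R_{g',j}$ is blue and some $P_{g',j'}^{g}$ is blue. In particular, $g'$ falls under Case 1. Choose $\kappa$ bundles
$u\in D$ containing $g'$, and let $T_g$ be the union of their links $Y_u$ and the set $P_{g',j'}^{g}$.

If $F$ misses these links, then $g'\in A_g(D')$ by (6). So $F$ contains a pointer from $g$ to $g'$. A pointer of the first kind meets $T_{g'}$, and a pointer of the second kind meets $T_g$.

\vskip+0.2cm

{\it Case 5: none of the above applies.} Then $|D|<a$, and parts a), b), c) of a basic set of type $(g,i,D)$ can all be chosen red. As no basic set is red, there is $x\le p_g(D)$ such that the first
$w-c|D|$ vertices of the $x$-th reserve row of $g$ are blue. Let $T_g$ consist of these vertices and all the links $Y_u$ with $u\in D$.

If $F$ misses these links, then $D\subseteq D'$ by (6), and $x\le p_g(D')$ by Proposition 4. So $F$ contains one of the first $w-c|D'|\le w-c|D|$ vertices of that row, and $F$ meets $T_g$.

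\vskip+0.2cm

It remains to compute $\|T\|$. In every case, $T_g$ consists of some number $d_g$ of links, lying in different grids, and of $w-cd_g$ vertices outside the grids. Indeed, $d_g$ equals $0$, $0$, $a$, $\kappa$, $|D|$ in
the five cases.

No vertex outside the grids belongs to two of the sets $T_g$. A reserve row is used by its own group only. A block of $g'$ is used by a group $g\ne g'$ only in Case 4, and only through a set $P_{g',j'}^{g}$.
These sets are disjoint for different $g$. When one of them is used, $T_{g'}$ is a set $R_{g',j}$, which is disjoint from all of them.

A grid $\Gamma_\ell(g,g')$ can be used only by $T_g$, through one $g'$-link, and by $T_{g'}$, through one $g$-link. If one link is used, the grid contributes $(c+1)-1=c$ to $\|T\|$. If both are used, they share
exactly one vertex, and the grid contributes $(2c+1)-1=2c$. So each link accounts for exactly $c$, and
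$$
\|T\|=\sum_g\big((w-cd_g)+cd_g\big)=mw=k.
$$
Proposition 6 is proved.

\paragraph{Completion of the proof of Theorem 5.} Let $\mathcal X$ be the family consisting of all the basic sets and all the sets $T\cup Z'$, where

\begin{itemize}
\item $T\subseteq V_0\setminus Z$ meets every basic set and has $\|T\|=k$;
\item $Z'\subseteq Z$ and $|Z'|=h$.
\end{itemize}

By Proposition 5 and the equality $k+h=n-N$, every $X\in\mathcal X$ has $\|X\|=n-N$. Any two members of $\mathcal X$ intersect. This follows from Proposition 5, from the condition on $T$, and from
the fact that two $h$-element subsets of $Z$ always meet.

Every 2-coloring of $V_0$ has a monochromatic member of $\mathcal X$. Indeed, suppose that no basic set is monochromatic. Proposition 6, applied to each of the two colors, gives a red $T$ and a blue $T$.
One of the colors occurs at least $h$ times on $Z$, and in this color we get a set $T\cup Z'$.

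We now pass from $\|\cdot\|$ to the usual cardinality. Number the grids from $1$ to $N$. Adding new vertices, enlarge the $\nu$-th grid to a set $C_\nu$ of size $n-\nu+1$, so that the sets $C_\nu$ are
pairwise disjoint. This is possible, since $(c+1)^2=O(n^{6/7})$ and $N=o(n)$. Let $H=(V,E)$ be the hypergraph on $V=V_0\cup C_1\cup\dots\cup C_N$ whose edges are of two kinds:

\begin{enumerate}
\item a set $C_\nu$ together with one vertex from each of $C_1,\dots,C_{\nu-1}$;
\item a set $X\in\mathcal X$ together with one vertex from each $C_\nu$ that is disjoint from $X$.
\end{enumerate}

Edges of the first kind have $n$ vertices, and edges of the second kind have $\|X\|+N=n$ vertices. Two edges of the first kind meet in the set $C_\nu$ with the smaller of their two indices. An edge of the
second kind meets every $C_\nu$, hence every edge of the first kind. Two edges of the second kind meet because any two members of $\mathcal X$ do. So $H$ is an $n$-uniform clique.

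Take any 2-coloring of $V$. If some $C_\nu$ is monochromatic, take the least such $\nu$. All the earlier sets contain both colors, so there is a monochromatic edge of the first kind. Otherwise every $C_\nu$ contains both
colors, and a monochromatic member of $\mathcal X$ extends to a monochromatic edge of the second kind. Therefore $\chi(H)=3$.

Finally, choose one vertex from each of the $k$ blocks. The resulting set $T$ meets every basic set and has $\|T\|=k$. So it extends to an edge whose intersection with the union of the blocks is exactly $T$. By (5),
$$
M(n)\ge|E|\ge b^k\ge k^k.
$$
Since $k\ln(n/k)\le n-k$, another application of (5) gives
$$
\ln M(n)\ge n\ln n-(n-k)(\ln n+1)=n\ln n-O\left(n^{6/7}\ln^2 n\right).
$$
Together with $M(n)\le r(n)$ and Theorem 4, this also yields $M(n)^{1/n}/n\to1$. Theorem 5 is proved.

\end{document}
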